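\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cT}{{\cal T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\begin{document}

\title{Synchronizing large excitable media through arbitrarily weak
diversity, with couplings far below the diffusive scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an arbitrarily small fraction of diverse elements can sustain
stable, globally synchronized oscillations in an $L\times L$ network of
excitable van der Pol--FitzHugh--Nagumo elements at couplings $\kappa$ far
below the diffusive scale $L^2$. For randomly placed impurities a coupling of
order $L\ln L$ suffices, and slightly above that scale the synchronization
error is of exact order $L/\kappa$. For periodically placed impurities a
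coupling independent of $L$ suffices. The results rest on a Floquet condition
on a single averaged element, which we prove in explicit parameter ranges.
\end{abstract}

\maketitle

An excitable medium may oscillate as a whole although none of its elements
does so in isolation. Diversity among the elements is one cause of this
behavior, and it has been much studied in connection with pancreatic $\beta$
cells \cite{SR93,Ca00,SL21}. Cartwright \cite{Ca00} obtained global
oscillations by mixing silent and continuously active elements in equal parts.
Degli Esposti Boschi, Louis and Ortega \cite{BLO} then found, from simulations
and a mean field estimate, that near threshold an arbitrarily small fraction
of diverse elements is enough. To keep an $L\times L$ network synchronized,
however, they increased the coupling as $L^2$, a rule also reported in
\cite{VL04}. Rigorous theories of heterogeneous networks
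\cite{Ha97,LS20,MPL22} justify the mean field picture when all nonuniform
modes relax quickly. This needs a large product of the coupling and the
spectral gap, and so leads to $L^2$ again. There are hints that less should
do. The linearized theory of phase oscillators with random frequencies gives,
in two dimensions, a phase spread proportional to $L$ divided by the coupling
\cite{HPC05}, and the master stability method \cite{PC98} has been extended to
first order in a parameter mismatch \cite{SBN09}. These approximations do not
settle existence or stability when the mismatch is of order one, the elements
do not oscillate, and the gap closes. Here we settle both for the full
equations. The required coupling is lowered from $L^2$ to $L\ln L$ for random
impurities, and to a constant for periodic ones. The proof replaces the
spectral gap by effective resistances, a tool used before for phase
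oscillators \cite{TCJ18,Ma26}.

The medium consists of $N$ elements on a connected graph,
\begin{subequations}\label{model}
\begin{align}
\dot\psi_i&=\gamma(\phi_i-\psi_i^3/3+\psi_i)
 +k_1\kappa\sum_{j\sim i}(\psi_j-\psi_i),\\
\dot\phi_i&=-\gamma^{-1}(\psi_i+\nu_i+\beta\phi_i)
 +k_2\kappa\sum_{j\sim i}(\psi_j-\psi_i),
\end{align}
\end{subequations}
with $0<\beta<1$ and $\gamma>\sqrt\beta$. We call the coupling {\it resistive}
if $k_2=0$, as in \cite{Ca00,VL04}, and {\it elastic} if $k_1=0$, as in the
equations printed in \cite{BLO}. Put $b=\beta/\gamma$, $c_1=k_1$ and
$c_0=bk_1+\gamma k_2$, and assume $c_1\ge0$, $c_0>0$. Let $\cL\ge0$ be the
graph Laplacian and $S=\kappa\cL$. Eliminating $\phi$ gives the equivalent
system
\begin{equation}
\ddot\psi_i+f(\psi_i)\dot\psi_i+g(\psi_i)+\nu_i
+[S(c_0\psi+c_1\dot\psi)]_i=0,
\end{equation}
where $f(\psi)=\gamma(\psi^2-1)+b$ and $g(\psi)=(1-\beta)\psi+\beta\psi^3/3$.
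An isolated element has a stable rest state when
$|\nu_i|>\nu_c=g(\psi_c)$, where $\psi_c^2=1-\beta/\gamma^2$. As in
\cite{BLO}, a number $xN$ of elements (the impurities) have $\nu_i=-\nu$, the
others have $\nu_i=\nu>\nu_c$, and lattices have periodic boundaries.

We also keep the measures of oscillation and synchronization of that work,
\begin{equation}
\sigma_o^2=\frac1N\sum_j\left[\langle\psi_j^2\rangle-\langle\psi_j\rangle^2\right],
\qquad
\sigma_s^2=\frac1{N-1}\sum_j\langle(\psi_j-\psi_1)^2\rangle ,
\end{equation}
where brackets are time averages and the reference site $1$ is drawn at random.

The mean of the $\nu_i$ is $\bar\nu=(1-2x)\nu$. The averaged element,
\begin{equation}\label{mean}
\ddot U+f(U)\dot U+g(U)+\bar\nu=0,
\end{equation}
oscillates when $|\bar\nu|<\nu_c$, that is, for $x_c<x<1-x_c$, where
$x_c=(1-\nu_c/\nu)/2$ is the threshold of \cite{BLO}. Let $U$ be a cycle of
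(\ref{mean}) with period $T$. In a uniform medium, a perturbation of $U$ along
an eigenvector of $S$ with eigenvalue $s$ obeys
\begin{equation}\label{var}
\ddot u+\frac{d}{dt}[f(U)u]+g'(U)u+s(c_0u+c_1\dot u)=0 .
\end{equation}
We use the usual condition of stability at all wavelengths
\cite{Ku84,PC98,Ca00}. It involves neither the network nor $\kappa$.

\medskip\noindent
(H) {\it One has $\langle f(U)\rangle>0$. For every $s>0$ both Floquet
multipliers of (\ref{var}) lie inside the unit circle. The exponent that
vanishes at $s=0$ equals $-ds+O(s^2)$ with $d>0$.}
\medskip

A periodic solution will be called {\it stable} if its trivial multiplier is
simple and all others lie inside the unit circle. Our central result is the
following.

\medskip\noindent
{\bf Theorem 1.} {\it Fix $x$, $\nu$ and the other constants of the model so
that (H) holds, and let $\varepsilon>0$. There is a $K$, independent of $L$,
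such that in each of the following cases the $L\times L$ lattice has a stable
periodic solution, of period $mT$, with $|m-1|\le\varepsilon$ and
$|\psi_i(mt)-U(t)|\le\varepsilon$ for all $i$ and $t$.

(i) The impurities are placed uniformly at random and $\kappa\ge KL\ln L$.
The conclusion then holds with probability at least $1-\varepsilon$.

(ii) The impurities repeat a fixed $\ell\times\ell$ pattern ($\ell\ge3$), $L$
is any multiple of $\ell$, and $\kappa\ge K$.

Moreover, suppose in case (i) that $\partial T/\partial\bar\nu\ne0$ and that
$\kappa/(L\ln^{3/2}L)\to\infty$ as $L\to\infty$. Then for large $L$, with
probability at least $1-\varepsilon$,}
\begin{equation}\label{law}
K^{-1}L/\kappa\le\sigma_s\le KL/\kappa .
\end{equation}

In both cases $\sigma_s\le2\varepsilon$, and $\sigma_o$ is within
$\varepsilon$ of the standard deviation of $U$. Equation (\ref{law}) shows
that the synchronization error of this state is governed by $\kappa/L$, not by
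$\kappa/L^2$. The next theorem supplies the hypothesis. Set
$\chi=(\beta-b^2)/(1-b^2)$.

\medskip\noindent
{\bf Theorem 2.} {\it Condition (H) holds in each of the following cases.

(a) The coupling is resistive, $\beta\ge3/8$, $|\bar\nu|<g(1)$, and $\gamma$
is large enough.

(b) The coupling is elastic, $|\bar\nu|<g(1)$, $\gamma$ is large enough, and
\begin{equation}\label{J}
J\equiv\sum_\pm\int_1^2\frac{dU}{g(U)\pm\bar\nu}>\sum_\pm\frac{3}{g(2)\pm\bar\nu}.
\end{equation}
This inequality is true for $|\bar\nu|$ near $g(1)$, and for
$0.6\le|\bar\nu|<2/3$ when $\beta=1/2$.

(c) One has $k_1>0$ and $\chi<1/2$, the difference $\nu_c-|\bar\nu|$ is
positive and small enough, and
\begin{equation}\label{d0}
d_0\equiv\frac{c_1}{2}+\frac{c_0}{b}\,
\frac{3b^2-(4+6b^2)\chi}{6(1-2\chi)(1-b^2)}>0 .
\end{equation}
For resistive coupling (\ref{d0}) reads $\chi<3/10$, which is true for every
$\gamma$ if $\beta\le3/10$.}
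\medskip

Together the two theorems give unconditional results for arbitrarily weak
diversity. Take $\beta=1/2$, any $0<x\le1/20$ and $2/3<\nu<2/[3(1-2x)]$. Every
element is then excitable, while $0.6<\bar\nu<2/3$. For large $\gamma$ and
either coupling, Theorem 1 yields a stable state in which all potentials swing
together between about $-2$ and $2$. At fixed $\gamma$, case (c) covers every
$x$ slightly above $x_c$, and $x_c\to0$ as $\nu\to\nu_c$.

Theorem 1 derives from a criterion valid on any graph and for any $\nu_i$ with
mean $\bar\nu$. Regard the links as unit resistors. Let $R$ be the largest
effective resistance between two sites, and let $\cE=\xi\cdot\cL^{-1}\xi$ be
the power dissipated by the injected currents $\xi_i=\nu_i-\bar\nu$. Inverses
of $\cL$ and $S$ are taken on vectors of zero sum.

\medskip\noindent
{\bf Theorem 3.} {\it Assume (H). There are $\Delta_0,C>0$, depending only on
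$\beta,\gamma,\bar\nu,k_1,k_2$ and the cycle $U$, such that if
\begin{equation}\label{Delta}
\Delta\equiv\frac{\sqrt{R\cE}}{\kappa}+\sqrt{\frac{\cE}{\kappa N}}\le\Delta_0,
\end{equation}
then (\ref{model}) has a stable solution of period $mT$ with
$|m-1|+\max_{i,t}|\psi_i(mt)-U(t)|\le C\Delta$.}
\medskip

To prove it we switch on the diversity gradually and control the linearized
problem along the way. Constants $C,c>0$ do not depend on the graph or on
$\kappa$. For $T$-periodic functions, $\ip{\cdot}{\cdot}$ is the time averaged
$L^2$ product and $\|\cdot\|_n$ is the Sobolev $H^n$ norm. For fields, products
and squared norms are summed over sites or links. Let $\nabla a$ be the link
field $\sqrt\kappa(a_j-a_i)$, so that $\|\nabla a\|=\|S^{1/2}a\|$. By the
variational definition of resistance, a field with values in a Hilbert space
and spatial mean $\bar a$ satisfies
\begin{equation}\label{sup}
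\max_i\|a_i-\bar a\|\le\sqrt{R/\kappa}\,\|\nabla a\|,\qquad
\|\bar a\|\le N^{-1/2}\|a\| .
\end{equation}
Put $\rho=\sqrt{R/\kappa}+N^{-1/2}$ and $h=S^{-1}\xi$. Then
$\Delta=\rho\|\nabla h\|$.

After rescaling time by $m$, we seek $T$-periodic solutions of
\begin{equation}\label{hom}
\psi''+mf(\psi)\psi'+m^2[g(\psi)+\bar\nu+\zeta\xi]+D_0S\psi=0,
\qquad 0\le\zeta\le1 .
\end{equation}
Here $D_\lambda=m^2c_0+mc_1\partial_\lambda$ and
$\partial_\lambda=\partial_t+\lambda$. The Floquet exponents of a solution are
the $\lambda$ for which
\[
\cA_\lambda=A_\lambda+D_\lambda S,\qquad
A_\lambda u=\partial_\lambda^2u+m\partial_\lambda[f(\psi)u]+m^2g'(\psi)u,
\]
has a periodic null vector. Since
$|z^2+mc_1sz+m^2c_0s|\ge|z|\,{\rm Re}\,z$ for ${\rm Re}\,z>0$, a null vector
with ${\rm Re}\,\lambda\ge1$ satisfies
${\rm Re}\,\lambda\,\|\partial_\lambda u\|_0\le C\|\partial_\lambda u\|_0$, as
long as $m$ and the $\|\psi_i\|_1$ are bounded. Hence only a fixed rectangle
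$\cK=\{0\le{\rm Re}\,\lambda\le C,\ |{\rm Im}\,\lambda|\le\pi/T\}$ needs to be
examined.

Let $M_\lambda$ be $A_\lambda$ for $\psi=U$, $m=1$, and let
$\cT(\lambda,s)=M_\lambda+sD_\lambda$. With $P=U'$ one has
$M_\lambda P=\lambda Q_\lambda$, where $Q_\lambda=(2\partial_t+\lambda+f(U))P$.
The trivial multiplier of $U$ is simple, so the null vector $Z$ of $M_0^*$ can
be normalized by $\ip{Q_0}{Z}=1$. First order perturbation theory gives
\begin{equation}\label{dZ}
d=\ip{c_0P+c_1P'}{Z},\qquad \partial\ln T/\partial\bar\nu=\ip1Z .
\end{equation}
Local phase shifts relax slowly and need a weaker norm than other
perturbations. We therefore use triples $X=(\alpha,w,\Lambda)$ and pairs
$Y=(\mu,r)$. Here $\alpha_i,\mu_i,\Lambda$ are complex numbers with
$\sum\alpha_i=\sum\mu_i=0$, and $w_i,r_i$ are smooth periodic functions with
$\ip{w_i}{P}=0$. Define
\begin{align*}
\|X\|^2&=|\lambda|\|\alpha\|^2+\|\nabla\alpha\|^2+\|w\|_1^2+\|\nabla w\|_0^2+N|\Lambda|^2,\\
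\|Y\|^2&=|\lambda|\|\mu\|^2+\|\nabla\mu\|^2+\|r\|_0^2+\|\nabla r\|_{-2}^2,\\
B^0(X,Y)&=\ip{\cT(\lambda,S)(\alpha P+w)+\Lambda Q_\lambda}{\mu Z+r}.
\end{align*}

\noindent
{\bf Lemma 1.} {\it For $\lambda\in\cK$ and $m$ near $1$,}
\begin{equation}\label{infsup}
\|X\|\le C\sup_{\|Y\|=1}|B^0(X,Y)| .
\end{equation}

{\it Proof.} The form and both norms split over the eigenvectors of $S$, so we
may fix an eigenvalue $s$. If $s=0$, then $\alpha=0$. The map
$(w,\Lambda)\mapsto M_\lambda w+\Lambda Q_\lambda$ has index zero and is
injective. For $\lambda\neq0$ this is because it equals
$M_\lambda(w+\Lambda P/\lambda)$, and for $\lambda=0$ because
$\ip{Q_0}{Z}=1$. Compactness of $\cK$ gives the bound.

If $s>0$, then $\Lambda$ is absent. Write $u=\alpha P+w$, $F=\cT u$ and
$a=s+|\lambda|$. Suppose first that $a$ is small. Then $\cT-M_0=O(a)$ from
$H^1$ to $L^2$, and $\ip{\cT P}{Z}=\lambda+ds+O(a^2+a|m-1|)$. Since $d>0$ and
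${\rm Re}\,\lambda\ge0$, we have $|\lambda+ds|\ge ca$. Therefore
\[
\|w\|_1\le C\|F\|_0+Ca|\alpha|,\qquad
a|\alpha|\le C|\ip FZ|+Ca\|w\|_1 .
\]
These give $\sqrt a|\alpha|+\|w\|_1\le C(\|F\|_0+|\ip FZ|/\sqrt a)$, which is
(\ref{infsup}). If $a$ is bounded below and $s$ is bounded above, $\cT$ is
uniformly invertible by (H) and compactness.

For large $s$ we claim that
\begin{equation}\label{large}
\|u\|_1+\sqrt s\,\|D_\lambda u\|_0\le C\|\cT u\|_0 .
\end{equation}
If $c_1>0$, the roots of $z^2+mc_1sz+m^2c_0s$ are asymptotic to $-mc_0/c_1$
and $-mc_1s$. Its modulus thus exceeds $cs(1+|z|)$ for ${\rm Re}\,z\ge0$, and
it dominates the remaining first order terms of $\cT$. If $c_1=0$, the
substitution $u=y\exp(-\frac12\int f)$ turns $\cT(0,s)u=0$ into
$y''+(m^2c_0s+V)y=0$ with $V$ bounded. The energy $|y'|^2+m^2c_0s|y|^2$ grows
at a rate $O(s^{-1/2})$. So $|u'|+\sqrt s|u|$ decays like
$Ce^{-\langle f\rangle t/4}$, and variation of constants gives (\ref{large}).
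Both arguments also allow slightly negative ${\rm Re}\,\lambda$.

Now let $F=F_0+\sqrt sF_1$. Applying (\ref{large}) to
$u-s^{-1/2}D_\lambda^{-1}F_1$ gives
\begin{equation}\label{div}
\|u\|_1+\sqrt s\,\|u\|_0\le C(\|F_0\|_0+\|F_1\|_2).
\end{equation}
Minimized over such splittings, the right side is equivalent to the norm of
$F$ dual to $(\|r\|_0^2+s\|r\|_{-2}^2)^{1/2}$. This proves (\ref{infsup}).
$\square$
\medskip

Consider next a solution of (\ref{hom}) near $U$. It can be written uniquely as
\[
\psi_i=U(\cdot+\theta_i)+v_i,\qquad \ip{v_i}{P}=0,
\]
with small $\theta_i$, and we fix the origin of time by $\sum\theta_i=0$. A
tilde will denote the shift by $\theta_i$ at site $i$, as in
$\tilde P_i=P(\cdot+\theta_i)$. We measure the solution by
\[
\eta_n=\|\nabla\theta\|+\|v\|_{n+1}+\|\nabla v\|_n+\sqrt N|m-1|,\qquad n=0,1 .
\]
These quantities may be large; only $\rho\eta_n$ will be small.
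Differentiating (\ref{hom}) in time gives the exact identities
\begin{equation}\label{zero}
\cA_0\psi'=0,\qquad \cA_\lambda\psi'=\lambda q_\lambda,\qquad
q_\lambda\equiv(2\partial_t+\lambda+mf(\psi)+mc_1S)\psi' .
\end{equation}
The counterpart of $B^0$ is
$B(X,Y)=\ip{\cA_\lambda(\alpha\tilde P+w)+\Lambda q_\lambda}{\mu\tilde Z+r}$.

\medskip\noindent
{\bf Lemma 2.} {\it There is $\delta_0>0$ such that, if
$\delta\equiv\rho\eta_1\le\delta_0$, then $|B-B^0|\le C\delta\|X\|\|Y\|$ for
$\lambda\in\cK$. Furthermore $B$ satisfies (\ref{infsup}), the solution is
stable, and $\eta_1\le C\eta_0$.}
\medskip

{\it Proof.} Let $\|X\|=\|Y\|=1$. By (\ref{sup}), $|\alpha_i|$, $|\mu_i|$ and
$|\Lambda|$ are at most $\rho$, while $|\theta_i|$, $\|v_i\|_1$ and $|m-1|$
are $O(\delta)$. Put $e_i=\|v_i\|_2+|m-1|$, so that $\|e\|\le C\eta_1$. At
site $i$, as maps from $H^1$ to $L^2$,
\begin{equation}\label{AM}
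A_\lambda-M_\lambda=O(\delta),\qquad
A_\lambda-\tilde M_\lambda=O(\|v_i\|_1+|m-1|)=O(e_i).
\end{equation}
We compare the two forms term by term.

1. {\it Coupling terms.} For each fixed $n$ the product rule gives
\[
\|\nabla[\alpha(\tilde P-P)]\|_n\le
C\left(\max|\theta_i|\,\|\nabla\alpha\|+\max|\alpha_i|\,\|\nabla\theta\|\right)\le C\delta,
\]
and likewise for $\mu(\tilde Z-Z)$. The term pairing $\nabla w$ with
$\nabla r$ is the same in both forms. In the others, time derivatives can be
moved onto a smooth factor. The total difference is $O(\delta)$.

2. {\it On-site terms containing $w$ or $r$.} The $(w,r)$ terms differ by
$O(\delta)$, by (\ref{AM}). Because $M_0P=0$ and $M_0^*Z=0$, at site $i$
\[
\|A_\lambda\tilde P_i-M_\lambda P\|_0+\|A_\lambda^*\tilde Z_i-M_\lambda^*Z\|_{-1}
\le C(e_i+|\lambda|\delta).
\]
So the $(\alpha,r)$ and $(w,\mu)$ terms differ by at most
$C\rho\|e\|+C\delta|\lambda|(\|\alpha\|+\|\mu\|)\le C\delta$.

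3. {\it The on-site $(\alpha,\mu)$ term.} Shift invariance gives
$\ip{\tilde M_\lambda\tilde P_i}{\tilde Z_i}=\ip{M_\lambda P}{Z}$. The
difference is therefore
\[
\sum_i\alpha_i\mu_i^*\ip{A_0\tilde P_i}{\tilde Z_i}
+O(\delta|\lambda|\|\alpha\|\|\mu\|).
\]
The bound (\ref{AM}) is too weak for this sum, and we use (\ref{zero}) in the
form $A_0\tilde P=-A_0v'-D_0S\psi'$. First,
$\ip{A_0v_i'}{\tilde Z_i}=\ip{(A_0-\tilde M_0)v_i'}{\tilde Z_i}=O(e_i^2)$,
which contributes at most $C\rho^2\eta_1^2$. Second,
\[
|\ip{D_0\nabla\psi'}{\nabla(\alpha^*\mu\tilde Z)}|
\le C\|\nabla\psi\|_0\|\nabla(\alpha^*\mu\tilde Z)\|_2
\le C\eta_1(\rho+\rho^2\eta_1).
\]
Both are $O(\delta)$.

4. {\it Terms containing $\Lambda$.} At site $i$ one has
$\|q_\lambda-\tilde Q_\lambda\|_0\le Ce_i$. This is immediate if $c_1=0$. If
$c_1>0$, use $S\psi'=-D_0^{-1}A_0\psi'$, where $D_0^{-1}$ gains one derivative
and $\|A_0\psi_i'\|_{-1}\le\|A_0\tilde P_i\|_0+C\|v_i'\|_1\le Ce_i$. The
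$(\Lambda,r)$ terms thus differ by at most $C|\Lambda|(\sqrt N\delta+\eta_1)$.
Since $\ip{\tilde Q_\lambda}{\tilde Z}=\ip{Q_\lambda}{Z}$ at each site, the
$(\Lambda,\mu)$ terms differ by at most $C|\Lambda|\rho\sqrt N\eta_1$. Both
are $O(\delta)$.

This proves the comparison, and hence (\ref{infsup}) for $B$ when $\delta_0$
is small. Now suppose that $\cA_\lambda u=0$ with $\lambda\in\cK$. The ratios
$\ip{\psi_i'}{P}/\ip{\tilde P_i}{P}$ equal $1+O(\delta)$, so we can write
$u=a\psi'+\alpha\tilde P+w$ with a constant $a$ and admissible $\alpha,w$. By
(\ref{zero}), $X=(\alpha,w,\lambda a)$ satisfies $B(X,\cdot)=0$, and so $X=0$.
The only null vector is therefore $\psi'$, at $\lambda=0$. A Jordan block would
give a solution of $\cA_0u+q_0=0$, which is excluded in the same way with
$\Lambda=1$. The solution is stable.

Finally, (\ref{div}) holds for all $s\ge0$ if $C\|u\|_0$ is added on the
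right, since for bounded $s$ the equation controls $u''$. Apply this to
\[
\cT(0,S)v'=(M_0-A_0)v'-A_0\tilde P-SD_0\tilde P,
\]
with $F_1=-S^{1/2}D_0\tilde P$. By (\ref{AM}),
$\|v'\|_1+\|\nabla v'\|_0\le C\delta\eta_1+C\eta_0$. Hence
$\eta_1\le C\eta_0$. $\square$
\medskip

{\it Proof of Theorem 3.} At $\zeta=0$ take $\psi_i=U$ and $m=1$. While
$\rho\eta_1\le\delta_0$ the solution is stable, so the implicit function
theorem continues it smoothly in $\zeta$. On solutions, the derivative of the
left side of (\ref{hom}) with respect to $m$ is $-q_0/m$. Thus, at $\lambda=0$,
the triple $X=(\partial_\zeta\theta,\partial_\zeta v,-\partial_\zeta\ln m)$
satisfies
\begin{equation}\label{tangent}
B(X,Y)=-m^2\ip{\nabla h}{\nabla(\mu\tilde Z+r)} .
\end{equation}
As $h$ is constant in time, Lemma 2 gives $\|X\|\le C\|\nabla h\|$.
Integration in $\zeta$ gives $\eta_0\le C\|\nabla h\|$, and then
$\rho\eta_1\le C\Delta$. If $C\Delta_0<\delta_0$, the branch stays bounded and
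never reaches $\rho\eta_1=\delta_0$. It therefore extends to $\zeta=1$, and
(\ref{sup}) gives the stated bound. $\square$
\medskip

{\it Proof of Theorem 1.} We start with random impurities. The eigenvalues of
$\cL$ are comparable to $|n|^2/L^2$, where $n\in\mathbb Z^2$ and
$|n_1|,|n_2|\le L/2$. Hence ${\rm tr}\,\cL^{-1}\le CL^2\ln L$ and
${\rm tr}\,\cL^{-2}\le CL^4$. Fourier expansion gives
$R\le4N^{-1}{\rm tr}\,\cL^{-1}\le C\ln L$. On vectors of zero sum, the
covariance of $\xi$ is $4\nu^2x(1-x)N/(N-1)$ times the identity. By Markov's
inequality, outside an event of arbitrarily small fixed probability,
\[
\cE\le CL^2\ln L,\qquad \|h\|\le CL^2/\kappa,\qquad
\Delta\le C\left(L\ln L/\kappa+\sqrt{\ln L/\kappa}\right),
\]
where $C$ now also depends on that probability and on $\nu$. Theorem 3 gives (i).

To obtain (\ref{law}), compare (\ref{tangent}) with the same problem for $B^0$
and $Z$. Lemmas 1 and 2 show that the two solutions differ by
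$O(\Delta\|\nabla h\|)$, so that
\[
\|\nabla[\partial_\zeta\psi+G_m(S)h]\|_0\le C\Delta\|\nabla h\|,\qquad
G_m(s)=m^2s\,\cT(0,s)^{-1}1 .
\]
By the estimates in Lemma 1, $G_m(s)\in L^2$ is jointly continuous for $m$
near $1$ and $0\le s\le\infty$, with $G_1(0)=P\ip1Z/d$ and $G_1(\infty)=1$.
By (\ref{dZ}) it never vanishes. Integrate in $\zeta$, and use $m\to1$ and the
fact that the gap of $S$ is comparable to $\kappa/L^2$. It follows that
$\|\psi-\bar\psi\|_0$ lies between $c\|h\|$ and $C\|h\|$, up to an error
\[
C\Delta\|\nabla h\|L/\sqrt\kappa\le C\Delta\sqrt{\ln L}\;L^2/\kappa=o(L^2/\kappa).
\]
The component of $\xi$ along a normalized lowest cosine mode is asymptotically
normal with positive variance, by the central limit theorem for sampling
without replacement \cite{Ho51}. So $\|h\|\ge cL^2/\kappa$ with probability
close to one. Lastly, $\sigma_s^2$ is at least
$\|\psi-\bar\psi\|_0^2/(N-1)$, and its mean over the reference site is twice
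that value. This proves (\ref{law}).

For (ii), apply Theorem 3 to one $\ell\times\ell$ cell, where $\Delta\to0$ as
$\kappa\to\infty$, and repeat the solution periodically. It remains to test
Bloch perturbations with wave vector $k\in[-\pi/\ell,\pi/\ell]^2$, $k\ne0$. In
the Fourier basis of the cell, $S$ is diagonal with entries $s(k+G)$, where $G$
is a reciprocal vector and $s(k)=2\kappa(2-\cos k_x-\cos k_y)$. The entries with
$G\ne0$ exceed $c\kappa$, with constants now depending on the pattern. Since
$A_\lambda-M_\lambda=O(\Delta)$, the bounds on $\cT^{-1}$ confine any exponent
in $\cK$ to $\lambda=o(1)$ and $y\equiv\sqrt\kappa\,k=o(1)$.

Let $(\lambda,y)$ range over a small fixed complex ball. For $G\neq0$ one has
$s(k+G)-s(G)=O(\sqrt\kappa|y|)$, so these blocks stay uniformly invertible by
(\ref{large}). Eliminate them, and then the part of the $G=0$ block orthogonal
to $P$. One analytic scalar equation remains. As $\kappa\to\infty$ it converges
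uniformly to the corresponding equation for (\ref{var}) with
$s=y_x^2+y_y^2$. Its only small root $\lambda(y)$ thus converges, with all
derivatives, to a function $-d(y_x^2+y_y^2)+O(|y|^4)$. So for large $\kappa$,
${\rm Re}\,\lambda(y)$ is strictly concave on a fixed real ball. It is even
because the equations are real, and $\lambda(0)=0$. Hence it is negative for
$y\ne0$. No step involves $L$. $\square$
\medskip

{\it Proof of Theorem 2.} This proof concerns a single element, and its
auxiliary notation is independent of the above. For (a) and (b) put
$\epsilon=\gamma^{-2}$ and $W=-\phi$, and use the time $t/\gamma$. Then
$\epsilon U'=U-U^3/3-W$ and $W'=U+\bar\nu-\beta W$, and (\ref{var}) becomes
\begin{equation}\label{slow}
\epsilon u'=(1-U^2-\sigma_1)u-w,\qquad w'=(1+\sigma_2)u-\beta w,
\end{equation}
with $\sigma_1=k_1s/\gamma$ and $\sigma_2=\gamma k_2s$. We use the classical
description of relaxation cycles \cite{MR80}. For $|\bar\nu|<g(1)$ and
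$\epsilon\to0$, there is a cycle converging to the loop formed by the slow
branches $1\le|U|\le2$ of $W=U-U^3/3$ and the instantaneous jumps
$\mp1\to\pm2$. The velocity $(p,q)=(U',W')$ converges in the interior of the
slow branches, where $q\to g(U)+\bar\nu$ and $-q/p\to U^2-1$. In particular
$\langle f(U)\rangle>0$.

Fix a small $\delta>0$ and consider the half cycle from the slow point
$U=-1-\delta$ to the slow point $U=1+\delta$. The other half is obtained by
reversing the sign of $\bar\nu$. During the jump, $q$ changes from
$q_-=\bar\nu-g(1)<0$ to $q_+=q_-+3=\bar\nu+g(2)$. Constants are now independent
of $\epsilon$. They may depend on $\delta$, except where they multiply $\delta$.

In the {\it window} $|U+1|\le\delta$ one has $r\equiv-q/p>0$ and
$\int dt/r=\int dU/|q|=O(\delta)$. The time shifts $v=u/p$ and $z=w/q$ satisfy
\begin{equation}\label{vz}
\epsilon v'=r(z-v)-\sigma_1v,\qquad z'=[z-(1+\sigma_2)v]/r .
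\end{equation}
So $\max(|v|,|z|)$ grows there by at most $\exp[C\delta(1+|\sigma_2|)]$. Also
$r'=-1-\beta r-r(1-U^2+r)/\epsilon$, so $r''=2rUp/\epsilon<0$ wherever $r'=0$.
Since $r'<0$ somewhere on the preceding slow branch, $r'<0$ throughout the
window.

After the window, $U^2-1\ge\delta$ except during a time $O(\epsilon)$. The
first equation of (\ref{slow}) therefore expresses $u$ through $w$ with a
kernel bounded by
\begin{equation}\label{kernel}
C\epsilon^{-1}e^{-\delta(t-t')/\epsilon}.
\end{equation}
By Gronwall's inequality, for bounded $\sigma_1,\sigma_2$, bounded data give
bounded solutions. For these $w$ is unchanged by the jump as $\epsilon\to0$,
and afterwards $u+w/(U^2-1+\sigma_1)\to0$. We describe the half cycle map in
the coordinates $(z,v-z)$.

(a) Write $\sigma=\sigma_1>0$, and first let $\epsilon$ and $\sigma$ both tend
to zero. Start from $v=z=1$. The lag $y=1-v/z$ obeys
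\[
\epsilon y'=\sigma(1-y)-ry+\epsilon y(1-y)/r .
\]
It stays in $[0,1)$. It is increasing, because $r'<0$ forces $y''>0$ at any
zero of $y'$. Let $y_*$ be its value at the end of the window. For every small
$\delta'$, one has $r\le3\delta'$ during a final interval whose length is
bounded below. Thus $y_*\ge(1-o(1))\sigma/(\sigma+3\delta')$, and
$\sigma=o(y_*)$. (Avery {\it et al.} \cite{AC26} showed, by other methods, that
the folds also control the stability of travelling phase waves.)

At the end of the window $z=1+O(\delta y_*)$ and $v=v_*\equiv z(1-y_*)$.
Subtract $v_*(p,q)$ from $(u,w)$. The difference starts at $(0,qzy_*)$ and
solves (\ref{slow}) with the source $-\sigma v_*p$ in the first equation. Since
$\int|p|\,dt$ is bounded, and $p$ is bounded near the end point, (\ref{kernel})
shows that the source contributes $O(\sigma)$ there. The rest of the difference
follows the same limiting equation on the slow branch as $q$, which starts from
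$q_+$. Using $1-q_-/q_+=3/q_+$, we find that the half cycle maps
\[
(1,0)\mapsto\bigl(1-[3/q_++O(\delta)+o(1)]y_*,\ o(y_*)\bigr),\qquad
(0,1)\mapsto\bigl(O(1),\ o(1)\bigr),
\]
where the second image follows from the same subtraction. Now
$q_+>g(2)-g(1)=1+4\beta/3\ge3/2$, so $0<3/q_+<2$. Take $\delta$ small and then
$A$ large. In the norm $|z|+A|v-z|$ the map has norm at most
$\max(1-cy_*,1/2)\le1-\sigma$. This proves $d>0$, and stability for
$0<\sigma\le\sigma_*$ with $\sigma_*$ independent of small $\epsilon$.

For $\sigma_*\le\sigma\le1$ a bound of the form (\ref{kernel}) holds around the
whole cycle. The multipliers then tend uniformly to $0$ and
$\exp\{-\oint[\beta+(U^2-1+\sigma)^{-1}]dt\}<1$. For $\sigma\ge1$ the quantity
$\epsilon u^2+w^2$ is strictly decreasing.

(b) Write $\sigma=\sigma_2$, and first let it be complex and bounded. By
(\ref{vz}), the data $v=z=1$ change by $O(\delta)$ in the window. After
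subtracting $v_*(p,q)$, the source is $\sigma v_*p$ in the second equation. It
adds $3\sigma+O(\delta)$ to $w$ in the jump, so $z$ becomes
$1+3\sigma/q_++O(\delta)$. On the slow branch the limiting equation is
$dz/z=-\sigma|dU/q|$, and $v-z\to0$ for all bounded data. Since $\delta$ is
arbitrary, the trace of the monodromy matrix converges locally uniformly to
\[
\Gamma(\sigma)=e^{-J\sigma}\prod_\pm\left(1+\frac{3\sigma}{g(2)\pm\bar\nu}\right).
\]
By analyticity its derivative converges too. The determinant is independent of
$\sigma$ and tends to zero, so stability means that the modulus of the trace is
below its value at $\sigma=0$. Inequality (\ref{J}) says that $\Gamma'(0)<0$,
and $0<\Gamma(\sigma)\le e^{\sigma\Gamma'(0)}$ for $\sigma\ge0$. This gives
$d>0$ and stability on any bounded range of $\sigma>0$.

For large $\varsigma=1+\sigma$ use $E=\epsilon\varsigma u^2+w^2$. It satisfies
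$E'=2\varsigma(1-U^2)u^2-2\beta w^2$ and can grow only while $|U|<1$. On the
slow stretches $5/4\le|U|\le7/4$,
\[
E'\le-\varsigma u^2,\qquad (uw)'\le(\varsigma+C/\epsilon)u^2-w^2/(2\epsilon).
\]
The equivalent energy $E+c\min(1,\epsilon\varsigma)uw$ then shows that each
stretch multiplies $E$ by at most $C\exp[-c\min(\varsigma,1/\epsilon)]$, with
$c$ independent of $\delta$. Between stretches $E'\le2E/\epsilon$, and growth
lasts a time $o(1)$. This settles $\varsigma\ge1/\epsilon$.

If $\varsigma\le1/\epsilon$, leave a stretch with $E=1$. Then $u$ and $w$ are
bounded on entering the window. On leaving it, $\epsilon|u|+|w|\le
Ce^{C\delta\varsigma}$. A time $\sqrt\epsilon$ later the jump is over, and
(\ref{kernel}) with Gronwall's inequality gives
$E\le C\varsigma^2\exp[(C\delta+o(1))\varsigma]$. For small $\delta$ the next
stretch outweighs this growth, once $\varsigma$ exceeds a constant.

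As for (\ref{J}), $J$ diverges when $|\bar\nu|\to g(1)$ while the right side
stays bounded. Let $\beta=1/2$ and $0.6\le|\bar\nu|<2/3$. The right side is
below $2.8$. Since $g(1+a)\le2/3+e^a-1$, one integral is at least
$\int_0^1da/(e^a-14/15)>2.4$. By Jensen's inequality the other is at least
$(11/8+2/3)^{-1}>0.48$.

(c) Expand about the rest state, with $f=f_0+f_1u+f_2u^2$ and
$g+\bar\nu=\omega^2u+g_2u^2+g_3u^3$. The Poincar\'e--Lindstedt series is
\[
u=a\cos\Omega t+a^2\left[\frac{g_2}{6\omega^2}(\cos2\Omega t-3)
-\frac{f_1}{6\omega}\sin2\Omega t\right]+O(a^3).
\]
Solvability at third order gives $f_0=-la^2/4$ and $\Omega^2=\omega^2+na^2$,
up to $O(a^4)$. At threshold $\omega^2=1-b^2$ and
$\chi=\beta\psi_c^2/\omega^2$, and the coefficients are
\[
l=f_2-\frac{f_1g_2}{\omega^2}=\gamma(1-2\chi),\qquad
n=\frac{3g_3}{4}-\frac{5g_2^2}{6\omega^2}-\frac{f_1^2}{12}
=\frac{\beta\,[3b^2-(4+6b^2)\chi]}{12b^2}.
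\]
For $\chi<1/2$ the Hopf bifurcation is thus supercritical,
$\langle f(U)\rangle=la^2/4+O(a^3)>0$, and $a^2$ and $\Omega$ depend smoothly
on the parameters. Add a term $\sigma(c_0\dot U+c_1\ddot U)$ to (\ref{mean}).
By (\ref{dZ}) and the solvability condition, $d=\partial\ln T/\partial\sigma$
at $\sigma=0$. To leading order the new term changes $a^2$ by $-4\sigma c_0/l$
and $\omega^2$ by $-\sigma c_1\omega^2$. Hence
$d\to c_1/2+2nc_0/(l\omega^2)=d_0$ as $a\to0$.

Let ${\cal M}$ be the monodromy matrix of (\ref{var}), and write
$\det(1-{\cal M})=s\Phi(s,a)$ with $\Phi$ smooth. For small $a>0$,
$\Phi(0,a)=Td\,(1-e^{-T\langle f\rangle})>0$. The constant coefficient equation
at $a=0$ gives $\partial_s\Phi(0,0)=T^2(c_1^2+c_0^2/\omega^2)/4>0$. So $\Phi>0$
for small $a>0$ on a fixed interval $0\le s\le s_*$. There the multipliers are
near $1$ and their product is less than $1$, so for $s>0$ both lie inside the
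unit circle. For $s\ge s_*$ and ${\rm Re}\,z\ge0$ one has
$|z^2+c_1sz+\omega^2+c_0s|\ge c(1+|z|)$. The remaining terms of (\ref{var}) are
of first order and of size $O(a)$, so they cannot produce an exponent with
nonnegative real part. $\square$
\medskip

We close with the role of (H) at the values $\beta=1/2$, $\gamma=2$ used in
\cite{BLO}. Theorem 3 needs a condition of this kind, since for $d<0$ even the
uniform averaged lattice is unstable once $\kappa/L^2$ is small. At these values
$\chi=7/15$ and $d_0=c_1/2-178c_0/9$. This is negative for purely resistive and
for purely elastic coupling, so for them (H) fails immediately above $x_c$. A
mixed coupling such as $k_1=1$, $k_2=-0.12$ has $d_0>0$, and for it Theorem 1
holds unconditionally just above $x_c$. This bears out the suggestion in
\cite{BLO} that other forms of coupling could synchronize more efficiently. For
resistive coupling, the Floquet exponents computed in \cite{Ca00} indicate that
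the instability is confined to a narrow range above $\bar\nu=0.592$. They
therefore support (H) for the case $\nu=0.61$, $x=0.02$ of \cite{BLO}, where
$\bar\nu=0.5856$. That evidence is numerical, and we have not proved (H) at that
point.

In summary, an arbitrarily small fraction of impurities can sustain stable
synchronized oscillations at couplings far below $L^2$. Order $L\ln L$ suffices
for random impurities, and a size independent coupling suffices for periodic
ones. In the random case the law $\sigma_s\asymp L/\kappa$ fixes the power of
$L$ for the state constructed here, and we do not know whether the logarithms
can be removed. The stability proved is local, and dynamical noise has not been
considered.

\end{document}
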